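\documentclass[prx,a4paper,aps,twocolumn,10pt]{revtex4-1}
\usepackage{amsmath,amssymb,hyperref}
\newcommand{\set}[1]{\mathsf{#1}}
\newcommand{\Tr}{\operatorname{Tr}}
\newcommand{\AI}{A_{\rm I}}
\newcommand{\AO}{A_{\rm O}}
\newcommand{\BI}{B_{\rm I}}
\newcommand{\BO}{B_{\rm O}}
\def\>{\rangle}
\def\<{\langle}
\def\kk{\>\!\>}
\def\bb{\<\!\<}
\newtheorem{theo}{Theorem}
\newtheorem{lemma}{Lemma}
\def\Proof{{\bf Proof.~}}
\def\qed{$\blacksquare$ \medskip}

\begin{document}
\title{Maximal input-output indefiniteness of a single quantum device}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
A bidirectional quantum device can be used in ways that admit no definite input-output direction. Here we determine how strong this effect can be. We prove that every setup acting on one $d$-dimensional device has robustness of input-output indefiniteness at most $4d^2/(d+1)^2-1$, and that the quantum time flip attains this value, with an explicit witness. For qubits the maximum is $7/9$, compared with $0.4007$ for the best previous witness, and it requires fewer measured probabilities. The same observable also excludes classical control of the direction, with robustness $3/5$. In addition, we reach the robustness of the two existing qubit witnesses with 120 and 10 probabilities in place of 794 and 48, and we obtain the exact, exponentially growing robustness of $N$ time flips.
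\end{abstract}

\maketitle

\textit{Introduction.---} Many quantum devices can be entered from either of their two ports. Chiribella and Liu \cite{CL} showed that the choice of port can be placed under quantum control, by an operation called the quantum time flip (QTF). The resulting input-output indefiniteness is useful in communication \cite{LYC} and metrology \cite{AHS1,AHS2}, and has been tested with photons \cite{Guo,Str}. It is a counterpart of indefinite causal order \cite{OCB,CDPV,review} that appears already for one device.

A quantitative theory was given by Guo \emph{et al.} \cite{Guo}. Following the approach of Ref.~\cite{Araujo} to causal order, they defined witnesses of input-output indefiniteness and ranked them by their robustness to noise. For the qubit QTF with its control fixed in the state $|+\>$, numerical optimization gave a five-qubit witness with robustness $0.4007$, built from 794 probabilities. It also gave a three-qubit witness with robustness $0.1716$, built from 48 probabilities. Later work has characterized higher-order transformations of bidirectional devices \cite{Apadula}, studied the correlations they allow \cite{LC}, and excluded exact simulation of the QTF by circuits with finitely many queries \cite{AHS2}. To our knowledge, the numbers of Ref.~\cite{Guo} have not been improved, and the largest possible robustness has not been found in any dimension.

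Here we find it in every dimension. Our main result is a tight bound that holds for all setups allowed by the framework, including those with no known realization. The bound is attained by the QTF when its control input is probed rather than fixed. We then strengthen the witness so that it excludes classical control of the direction, give explicit measurement schemes for qubits, and extend the witness to many devices. All results are analytical, and the proofs are in the Appendices.

\textit{Setups and their robustness.---} We use the framework of Refs.~\cite{CL,Guo}. A bidirectional device is a bistochastic channel with ports $\AI$ and $\AO$ of dimension $d\ge2$. A setup turns the device into a channel from $\BI$ to $\BO$, where both systems have arbitrary finite dimension. It is represented by a positive operator $S$ on $\BI\AI\AO\BO$ whose \emph{marginal} $M=\Tr_{\BO}S$ satisfies
\begin{equation}\label{valid}
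\begin{split}
&M={}_{[\AO]}M+{}_{[\AI]}M-{}_{[\AI\AO]}M\,,\\
&\Tr_{\AI\AO}M=d\,I_{\BI}\,.
\end{split}
\end{equation}
Here ${}_{[X]}M:=\Tr_X[M]\otimes I_X/d_X$. Throughout, operators are extended by the identity to systems that are not displayed. The setup is \emph{forward} if $M={}_{[\AO]}M$ and \emph{backward} if $M={}_{[\AI]}M$. Mixtures of forward and backward setups form the set $\set S_{\rm definite}$.

A witness is a Hermitian operator $W$ with non-negative expectation on $\set S_{\rm definite}$. Its robustness $r(S|W)$ is the least $\lambda\ge0$ such that $\Tr[W(S+\lambda T)]\ge0$ for some setup $T$. The maximum over witnesses is the robustness $r(S)$ of the setup. By the duality proved in Ref.~\cite{Guo},
\begin{equation}\label{rob}
1+r(S)=\min\{\mu\,:\,S\le\mu S',\ S'\in\set S_{\rm definite}\}\,.
\end{equation}

Our witnesses come from positive operators. Suppose that $\Omega\ge0$ and that $\Tr[\Omega S']\le c$ on $\set S_{\rm definite}$. Then $W=c\,I/(d\,d_{\BI})-\Omega$ is a witness. Since $\Tr[W(S+\lambda T)]\le c(1+\lambda)-\Tr[\Omega S]$, we have
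\begin{equation}\label{ratio}
r(S)\ \ge\ r(S|W)\ \ge\ \Tr[\Omega S]/c-1\,.
\end{equation}

\textit{Maximal input-output indefiniteness.---} The QTF has input $\BI=PC$ and output $\BO=FC'$, where $P,F$ are $d$-dimensional targets and $C,C'$ are control qubits. Let $|I\kk=\sum_j|j\>|j\>$. Define operators from $\mathbb C^d$ to the space of $P\AI\AO$ by
\begin{equation}
L_0|k\>=|I\kk_{P\AI}|k\>_{\AO}\,,\quad L_1|k\>=|I\kk_{P\AO}|k\>_{\AI}\,,
\end{equation}
and set $K=L_0\otimes|00\>_{CC'}+L_1\otimes|11\>_{CC'}$. The operator $S_{\rm QTF}$ of the QTF is the rank-one operator of the vector $\sum_kK|k\>\otimes|k\>_F$.

Since $K^\dag K=2d\,I$, the operator $\Pi:=KK^\dag/(2d)$ is a projector of rank $d$. We define the \emph{score}
\begin{equation}\label{score}
w(S):=\frac{\Tr[\Pi S]}{2d^2}\,.
\end{equation}
This is the probability that the state $S/(2d^2)$ passes the test $\Pi$, so it is a fidelity-type witness \cite{GT}. It does not involve the output target $F$. Since $\Tr_FS_{\rm QTF}=2d\,\Pi$, we have $w(S_{\rm QTF})=1$.

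\begin{theo}\label{t1}
Every setup $S$ acting on a single $d$-dimensional device satisfies
\begin{equation}\label{main}
r(S)\le\frac{4d^2}{(d+1)^2}-1\,.
\end{equation}
The QTF attains equality. An optimal witness is given by the inequality
\begin{equation}\label{wit1}
w(S')\le\frac{(d+1)^2}{4d^2}\qquad\forall S'\in\set S_{\rm definite}\,.
\end{equation}
\end{theo}

The main difficulty is the upper bound. The marginal of a general setup need not be a sum of a positive forward part and a positive backward part, so there may be no control qubit to dephase. Instead, we split a \emph{purification} of $S$ into a forward amplitude and a backward amplitude. A trace inequality for the matrix square root shows that such a splitting exists with the sharp constant.

For qubits, Theorem~\ref{t1} gives $r=7/9$. The witness detects the QTF when any fraction below $7/16=43.75\%$ of it is replaced by an arbitrary setup. The corresponding threshold for robustness $0.4007$ is $28.6\%$. No other setup or witness for one qubit device can do better.

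The theorem also limits applications. By Eq.~(\ref{rob}), in any task with one query to the device and non-negative payoffs, indefinite direction improves the optimal average payoff by a factor of at most $4d^2/(d+1)^2$. This factor is below 4 in every dimension.

\textit{Excluding classical control of the direction.---} In $\set S_{\rm definite}$ the direction is drawn independently of the input. A setup that first measures $\BI$ and then chooses a direction can therefore lie outside this set. The effect is large. The QTF with a fully dephased control has $r\ge(d^2-1)/(d^2+1)$, which is $3/5$ for qubits (Appendix~\ref{app2}). A large value of $r$ thus does not by itself certify coherence between the two directions.

To address this, we call a setup \emph{classically controlled} if $S=S_f+S_b$, with $S_f,S_b\ge0$ and
\begin{equation}\label{cl}
\Tr_{\BO}S_f=J_f\otimes I_{\AO}\,,\quad\Tr_{\BO}S_b=J_b\otimes I_{\AI}\,.
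\end{equation}
The two terms need not be proportional to setups. The definition is modeled on classical control of causal order \cite{Wechs}, and classical supermaps with dynamical direction appear in Ref.~\cite{LC}. We denote the set of these setups by $\set S_{\rm cl}$. We define $r_{\rm cl}$ by Eq.~(\ref{rob}) with $\set S_{\rm cl}$ in place of $\set S_{\rm definite}$. Then $r_{\rm cl}\le r$, and the analogue of Eq.~(\ref{ratio}) holds.

\begin{theo}\label{t2}
The score satisfies
\begin{equation}\label{wit2}
w(S')\le\frac{d^2+1}{2d^2}\qquad\forall S'\in\set S_{\rm cl}\,,
\end{equation}
and $r_{\rm cl}(S_{\rm QTF})=(d^2-1)/(d^2+1)$. This is the largest value of $r_{\rm cl}$ among setups whose marginal is also the marginal of a classically controlled setup.
\end{theo}

The last class includes every circuit made of one QTF with arbitrary channels before and after it. Indeed, once the outputs are discarded, the input control may as well have been measured.

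For qubits, a score above $9/16$ excludes a definite direction, and a score above $5/8$ also excludes classical control. The second test has robustness $3/5$. It thus tolerates more noise than the witness of Ref.~\cite{Guo} while excluding a larger set of explanations.

\textit{Measuring the witnesses.---} We now take $d=2$ and use the type of data collected in Ref.~\cite{Guo}. A \emph{product event} consists of pure preparations of the input qubits, one branch of a measure-and-reprepare instrument in the slot, and pure projections of those output qubits that are not discarded. The probabilities of such events are the expectations on $S$ of products of rank-one projectors. We count the probabilities that enter a witness. We write $S_+$ for the QTF with control input $|+\>$, which is the setup of Ref.~\cite{Guo}.

\begin{theo}\label{t3}
For a qubit device the following statements hold.

(i) The score $w$ is determined by 432 product events on five qubits, belonging to 21 product Pauli bases.

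(ii) One has $r(S_+)=r_{\rm cl}(S_+)=(11-4\sqrt6)/3$. This value is attained by a witness with 120 product events on four qubits, belonging to 12 product Pauli bases.

(iii) With the target prepared in $|0\>$ and finally discarded, ten product events give a witness for $S_+$ with robustness at least $3-2\sqrt2$, also against $\set S_{\rm cl}$.
\end{theo}

\begin{table}[t]
\begin{ruledtabular}
\begin{tabular}{llccc}
Witness & Setup & Qubits & Events & Robustness\\ \hline
Ref.~\cite{Guo} & $S_+$ & 3 & 48 & $0.1716$\\
Theorem \ref{t3}(iii) & $S_+$ & 3 & 10 & $3-2\sqrt2$\\ \hline
Ref.~\cite{Guo} & $S_+$ & 5 & 794 & $0.4007$\\
Theorem \ref{t3}(ii) & $S_+$ & 4 & 120 & $(11-4\sqrt6)/3$\\ \hline
Eq.~(\ref{wit2}) & $S_{\rm QTF}$ & 5 & 432 & $3/5$ (against $\set S_{\rm cl}$)\\
Eq.~(\ref{wit1}) & $S_{\rm QTF}$ & 5 & 432 & $7/9$ (maximum)
\end{tabular}
\end{ruledtabular}
\caption{\emph{Witnesses for one qubit device.} All robustness values refer to the ideal setups. Ref.~\cite{Guo} uses four Pauli eigenstates per qubit. We use all six, and also other equatorial states in the ten-event witness.}
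\label{tab}
\end{table}

Table~\ref{tab} summarizes the comparison. The closed forms $(11-4\sqrt6)/3\approx0.4007$ and $3-2\sqrt2\approx0.1716$ agree with the numerical optima of Ref.~\cite{Guo}. Part (ii) also shows that allowing classical control does not weaken the setup used there. To go beyond $0.4007$ one must change the setup, and it suffices to vary the input control. The measurement of the output target can then be dropped, so the number of probed qubits remains five.

\textit{Many devices.---} The two-device game of Refs.~\cite{CL,Guo} can be won with certainty by using the devices in definite, opposite directions \cite{Guo}. Witnesses that exclude every assignment of directions are called strong in Ref.~\cite{Guo}, where they are obtained by testing one slot at a time. Testing all slots jointly gives an exponential gain.

For $N$ devices, we let $\set S_{\rm definite}$ contain all mixtures of setups in which each device has some fixed direction. The causal order of the devices may be indefinite. In $\set S_{\rm cl}$, the list of directions may also depend on a joint measurement of the inputs. Appendix~\ref{app4} gives the formal definitions.

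\begin{theo}\label{t4}
For $N$ devices of dimension $d$,
\begin{align}
1+r(S_{\rm QTF}^{\otimes N})&=\left[4d^2/(d+1)^2\right]^{N},\\
1+r_{\rm cl}(S_{\rm QTF}^{\otimes N})&=\left[2d^2/(d^2+1)\right]^{N}.
\end{align}
Both values are witnessed by the score $\Tr[\Pi^{\otimes N}S]/(2d^2)^N$.
\end{theo}

For example, two qubit time flips score 1, whereas every setup with definite directions scores at most $81/256$. Unlike the game, this test places instruments in the slots and not only unitary gates.

\textit{Conclusions.---} We have found the exact maximum of the robustness of input-output indefiniteness for a single device of any dimension, and shown that the QTF attains it. The optimal witness is a single projector. For qubits it nearly doubles the best previous robustness, and with a higher threshold it certifies that the control of the direction is not classical. The counts in Theorem~\ref{t3} are upper bounds, and we have not optimized statistical errors. One question left open is whether a setup outside the class of Theorem~\ref{t2} can exceed the QTF in $r_{\rm cl}$. Theorem~\ref{t1} shows that any such excess is limited by Eq.~(\ref{main}).

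\appendix

\section{Proof of Theorem \ref{t1}}\label{app1}

\subsection{Three lemmas}

Let $\mathcal H$ be the Hilbert space of $\BI\AI\AO$. Let $|v\>\in\mathcal H\otimes\mathcal E$ be a purification of $S$, where $\mathcal E$ is the space of $\BO R$ and $R$ is a reference system. We identify $|v\>=\sum_{h,e}V_{he}|h\>|e\>$ with the operator $V:\mathcal E\to\mathcal H$. Then $VV^\dag=M$.

\begin{lemma}\label{split}
Suppose that $V=V_1+V_2$ with $V_iV_i^\dag\le N_i$. Then there are positive operators $S_1,S_2$ with marginals $N_1,N_2$ such that $S\le2(S_1+S_2)$.
\end{lemma}
\Proof Let $|v_i\>$ be the vector corresponding to $V_i$, and set
\begin{equation}
S_i=\Tr_R|v_i\>\<v_i|+(N_i-V_iV_i^\dag)\otimes I_{\BO}/d_{\BO}\,.
\end{equation}
This operator is positive and has marginal $N_i$. The claim follows by tracing out $R$ in $|v\>\<v|\le2|v_1\>\<v_1|+2|v_2\>\<v_2|$. \qed

For the marginal $M$ of a setup, write
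\begin{equation}
X={}_{[\AO]}M\,,\quad Y={}_{[\AI]}M\,,\quad Z={}_{[\AI\AO]}M\,.
\end{equation}
Equation~(\ref{valid}) then reads $M=X+Y-Z$.

\begin{lemma}\label{twirl}
Each of $X$, $Y$ and $Z$ is at least $M/d^2$.
\end{lemma}
\Proof Let $\{U_g\}$ be the $d^2$ Weyl unitaries, which include the identity. Averaging over conjugation by $U_g$ on $\AO$ implements the map ${}_{[\AO]}(\cdot)$. Keeping only the identity term gives
\begin{equation}\label{pinch}
{}_{[\AO]}N\ge N/d^2\qquad\forall N\ge0\,,
\end{equation}
and similarly for $\AI$. This proves the claim for $X$ and $Y$.

Next, average over conjugation by $U_g\otimes U_g$ on $\AI\AO$. This average also has only $d^2$ terms. Since $X$ acts trivially on $\AO$, it is mapped to ${}_{[\AI]}X=Z$. Likewise $Y$ is mapped to $Z$, and $Z$ is fixed. Hence $M=X+Y-Z$ is mapped to $Z$, and keeping the identity term gives $Z\ge M/d^2$. \qed

The next inequality is of the strong subadditivity type studied in Ref.~\cite{AHP}. We claim no novelty for it and include the short proof.

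\begin{lemma}\label{ssa}
For positive semidefinite matrices $a,b,c$,
\begin{equation}
\Tr\sqrt{a+b+c}+\Tr\sqrt a\le\Tr\sqrt{a+b}+\Tr\sqrt{a+c}\,.
\end{equation}
\end{lemma}
\Proof By continuity we may assume $a>0$. Let $g(t)=\Tr\sqrt{a+b+tc}-\Tr\sqrt{a+tc}$. Then
\begin{equation}
g'(t)=\tfrac12\Tr\big\{c\,[(a+b+tc)^{-1/2}-(a+tc)^{-1/2}]\big\}\,.
\end{equation}
This is non-positive, because $x\mapsto x^{-1/2}$ is operator decreasing \cite{Bhatia}. Thus $g(1)\le g(0)$. \qed

\subsection{The universal bound}

Fix an arbitrary operator $\Lambda:\mathcal E\to\mathcal H$. For an operator $N$ on $\mathcal H$, write $\tilde N=\Lambda^\dag N\Lambda$. By Lemma~\ref{twirl}, the operators
\begin{equation}
a=\tilde M/d^2\,,\qquad b=\tilde X-a\,,\qquad c=\tilde Y-a
\end{equation}
are positive, and $a+b+c=\tilde M+\tilde Z-\tilde M/d^2\ge\tilde M$. Lemma~\ref{ssa} and the monotonicity of $\Tr\sqrt{\cdot}$ give
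\begin{equation}\label{key}
\Big(1+\frac1d\Big)\Tr\sqrt{\tilde M}\le\Tr\sqrt{\tilde X}+\Tr\sqrt{\tilde Y}\,.
\end{equation}

Consider the compact convex set
\begin{equation}
\mathcal K=\{X^{1/2}\Delta_1+Y^{1/2}\Delta_2\,:\,\|\Delta_1\|,\|\Delta_2\|\le1\}\,,
\end{equation}
where $\Delta_i:\mathcal E\to\mathcal H$ and $\|\cdot\|$ is the operator norm. By the duality between the operator and trace norms, the maximum of ${\rm Re}\Tr[\Lambda^\dag\,\cdot\,]$ over $\mathcal K$ is $\|\Lambda^\dag X^{1/2}\|_1+\|\Lambda^\dag Y^{1/2}\|_1$. This equals the right-hand side of Eq.~(\ref{key}). On the other hand,
\begin{equation}
{\rm Re}\Tr[\Lambda^\dag V]\le\|\Lambda^\dag V\|_1=\Tr\sqrt{\tilde M}\,.
\end{equation}
Since $\Lambda$ is arbitrary, no hyperplane separates $(1+1/d)V$ from $\mathcal K$. Hence $(1+1/d)V\in\mathcal K$.

It follows that $V=V_1+V_2$, with
\begin{equation}
V_1V_1^\dag\le\kappa X\,,\quad V_2V_2^\dag\le\kappa Y\,,\quad\kappa=\frac{d^2}{(d+1)^2}\,.
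\end{equation}
By Eq.~(\ref{valid}), any positive operator with marginal $X$ is a forward setup, and any with marginal $Y$ is a backward setup. Lemma~\ref{split} therefore gives a forward setup $S_{\rm fwd}$ and a backward setup $S_{\rm bwd}$ such that
\begin{equation}
S\le4\kappa\,\frac{S_{\rm fwd}+S_{\rm bwd}}2\,.
\end{equation}
By Eq.~(\ref{rob}), this proves Eq.~(\ref{main}).

\subsection{The optimal witness}

Let $\Phi=|I\kk\bb I|/d$, and define the projectors
\begin{equation}
\begin{split}
\Pi_0&=\Phi_{P\AI}\otimes|00\>\<00|_{CC'}\,,\\
\Pi_1&=\Phi_{P\AO}\otimes|11\>\<11|_{CC'}\,.
\end{split}
\end{equation}
For any operators $\alpha,\beta$ and $0<t<1$ one has $(\alpha+\beta)(\alpha+\beta)^\dag\le\alpha\alpha^\dag/t+\beta\beta^\dag/(1-t)$. Applied to the two terms of $K$, this gives $2\Pi\le\Pi_0/t+\Pi_1/(1-t)$.

Next, $\Pi_0\le d^2G_0$ and $\Pi_1\le G_1$, where
\begin{equation}\label{G}
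G_0=|0\>\<0|_C\otimes I/d^2\,,\quad G_1=|1\>\<1|_C\otimes\Phi_{P\AO}\,.
\end{equation}
The choices $t=d/(d+1)$ and $t=d^2/(d^2+1)$ then yield
\begin{align}
\Pi&\le\tfrac12(d+1)^2\,\Gamma_f\,,&\Gamma_f&:=\frac{dG_0+G_1}{d+1}\,,\label{op1}\\
\Pi&\le(d^2+1)\,\Gamma'_f\,,&\Gamma'_f&:=\frac{G_0+G_1}2\,.\label{op2}
\end{align}
The projector $\Pi$ is invariant under exchanging $\AI$ with $\AO$ and flipping both control qubits. The same inequalities therefore hold for the images $\Gamma_b,\Gamma_b'$ of $\Gamma_f,\Gamma_f'$ under this symmetry.

If $S'\ge0$ has marginal $J\otimes I_{\AO}$, then
\begin{equation}\label{GJ}
\Tr[G_xS']=\Tr\big[|x\>\<x|_C\,J\big]/d\,,\qquad x=0,1\,.
\end{equation}
For a forward setup we have $\Tr_{\AI}J=I_{PC}$, so both expectations equal 1. Equation~(\ref{op1}) then gives $\Tr[\Pi S']\le(d+1)^2/2$. Backward setups are treated by symmetry, and Eq.~(\ref{wit1}) follows by convexity. Since $w(S_{\rm QTF})=1$, Eq.~(\ref{ratio}) shows that the QTF and this witness saturate Eq.~(\ref{main}). \qed

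\section{Proof of Theorem \ref{t2}}\label{app2}

\subsection{The witness}

Let $S'=S_f+S_b\in\set S_{\rm cl}$. The normalization in Eq.~(\ref{valid}) gives $\Tr J_f+\Tr J_b=d_{\BI}=2d$. By Eqs.~(\ref{op2}) and (\ref{GJ}), together with their backward versions,
\begin{equation}
\Tr[\Pi S']\le(d^2+1)\,\frac{\Tr J_f+\Tr J_b}{2d}=d^2+1\,.
\end{equation}
This is Eq.~(\ref{wit2}). It implies $1+r_{\rm cl}(S_{\rm QTF})\ge2d^2/(d^2+1)$.

\subsection{The upper bound}

Suppose that $M=M_f+M_b$, where $M_f=J_f\otimes I_{\AO}$ and $M_b=J_b\otimes I_{\AI}$ are positive. This holds for the QTF. The block row $(M_f^{1/2},M_b^{1/2})$ represents a purification of $M$, and so does $V$. Purifications are unique up to isometry. For large enough $R$ we can therefore write $V=V_f+V_b$, with
\begin{equation}
V_fV_f^\dag=M_f\,,\quad V_bV_b^\dag=M_b\,,\quad V_fV_b^\dag=0\,.
\end{equation}

Let $\eta=1/(d^2+1)$, and set $V_1=(1-\eta)V_f+\eta V_b$ and $V_2=\eta V_f+(1-\eta)V_b$. By Eq.~(\ref{pinch}),
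\begin{align}
V_1V_1^\dag&\le N_1:=(1-\eta)^2M_f+\eta^2d^2\,{}_{[\AO]}M_b\,,\\
V_2V_2^\dag&\le N_2:=(1-\eta)^2M_b+\eta^2d^2\,{}_{[\AI]}M_f\,.
\end{align}
The operator $N_1$ is trivial on $\AO$, and $N_2$ is trivial on $\AI$. Moreover, $\Tr_{\AI\AO}(N_1+N_2)=\kappa'd\,I_{\BI}$, where
\begin{equation}
\kappa'=(1-\eta)^2+\eta^2d^2=d^2/(d^2+1)\,.
\end{equation}
The operators of Lemma~\ref{split} thus satisfy $(S_1+S_2)/\kappa'\in\set S_{\rm cl}$. Hence $1+r_{\rm cl}(S)\le2\kappa'$, which matches the lower bound for the QTF. \qed

\subsection{The dephased time flip}

Dephasing the control of the QTF gives a setup $S_{\rm deph}\in\set S_{\rm cl}$ with $\Tr_FS_{\rm deph}=d(\Pi_0+\Pi_1)$. The expectation of $\Pi_0+\Pi_1$ on this setup is $2d^2$. On forward setups it is at most $d^2+1$, because $\Pi_0+\Pi_1\le d^2G_0+G_1$. The same bound holds on backward setups. Equation~(\ref{ratio}) gives $r(S_{\rm deph})\ge(d^2-1)/(d^2+1)$, as stated in the main text.

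\section{Proof of Theorem \ref{t3}}\label{app3}

In this Appendix $d=2$. Multiples of the identity need not be measured, since $\Tr S=d\,d_{\BI}$ for every setup.

\subsection{Pauli expansion of the score}

On $P\AI\AO$, with indices running over $x,y,z$, define
\begin{align*}
D_0&=\textstyle\sum_i\sigma_i^T\otimes\sigma_i\otimes I\,,\qquad D_1=\sum_i\sigma_i^T\otimes I\otimes\sigma_i\,,\\
D&=\textstyle I+D_0+D_1+\sum_iI\otimes\sigma_i\otimes\sigma_i\,,\\
Q&=\textstyle\sum_{ijk}\epsilon_{ijk}\,\sigma_i^T\otimes\sigma_j\otimes\sigma_k\,.
\end{align*}
Then $L_0L_0^\dag=(I+D_0)/2$ and $L_1L_1^\dag=(I+D_1)/2$. Since $L_0^\dag L_1=I$, the product of these two operators is $L_0L_1^\dag$. Multiplying them out gives $L_0L_1^\dag=(D-iQ)/4$. Therefore
\begin{align}
4\Pi={}&\tfrac12(I+D_0)\otimes|00\>\<00|+\tfrac12(I+D_1)\otimes|11\>\<11|\nonumber\\
&+\tfrac18D\otimes(\sigma_x\otimes\sigma_x-\sigma_y\otimes\sigma_y)\nonumber\\
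&+\tfrac18Q\otimes(\sigma_x\otimes\sigma_y+\sigma_y\otimes\sigma_x)\,.
\end{align}

Each of $D_0,D_1,D$ is a sum of three terms, the $i$-th being diagonal in the product eigenbasis of $\sigma_i^T\otimes\sigma_i\otimes\sigma_i$. The first line thus needs 3 bases with 16 events each. The second needs 6 bases with 32 events each. The third consists of 12 Pauli strings. Each string is twice the projector on its $+1$ eigenspace minus the identity, and so needs 16 events. The totals are 21 bases and $48+192+192=432$ events, proving (i).

\subsection{The time flip with fixed control}

The setup $S_+$ has $\BI=P$. It is the rank-one operator of the vector $\sum_kK_+|k\>\otimes|k\>_F$, where
\begin{equation}
K_+=\tfrac12\big[(L_0+L_1)\otimes|+\>+(L_0-L_1)\otimes|-\>\big]
\end{equation}
and $|\pm\>$ are states of $C'$. Let $\delta=\sqrt{2/3}$ and $u=2\delta-1$, so that $\sqrt{1+u^2}=2-\delta$.

\emph{Lower bound.} Define $\Omega_+=K_uK_u^\dag$, with
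\begin{align}
K_u&=u(L_0+L_1)\otimes|+\>+(L_0-L_1)\otimes|-\>\nonumber\\
&=(L_0-L_1)\otimes(u|+\>+|-\>)+2u\,L_1\otimes|+\>\,.\label{Ku}
\end{align}
From $L_0^\dag L_0=L_1^\dag L_1=2I$ and $L_0^\dag L_1=I$ we get $K_u^\dag K_+=(3u+1)I$. Hence
\begin{equation}
\Tr[\Omega_+S_+]=2(3u+1)^2=8(7-2\sqrt6)\,.
\end{equation}

The partial traces over $\AO$ of $L_0L_0^\dag$, $L_0L_1^\dag$ and $L_1L_1^\dag$ are $2|I\kk\bb I|$, $|I\kk\bb I|$ and $I$, respectively. So both $(L_0-L_1)(L_0-L_1)^\dag$ and $L_1L_1^\dag$ have partial trace $I_{P\AI}$. Now let $S_f\ge0$ have marginal $J_f\otimes I_{\AO}$. Apply the triangle inequality for the seminorm $N\mapsto(\Tr[NN^\dag S_f])^{1/2}$ to the second line of Eq.~(\ref{Ku}). This gives
\begin{equation}
\Tr[\Omega_+S_f]\le\big(\sqrt{1+u^2}+2u\big)^2\Tr J_f=6\Tr J_f\,.
\end{equation}
The backward case follows by exchanging $\AI$ with $\AO$ and applying $\sigma_x$ to $C'$. Since $\Tr J_f+\Tr J_b=2$, the expectation of $\Omega_+$ is at most 12 on $\set S_{\rm cl}$. Therefore
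\begin{equation}\label{low}
1+r_{\rm cl}(S_+)\ge(14-4\sqrt6)/3=(2-\delta)^2\,.
\end{equation}

\emph{Upper bound.} Write $K_+=K_1+K_2$, where
\begin{align*}
2K_1&=[\delta L_0+(1-\delta)L_1]\otimes|+\>+\tfrac13(2L_0-L_1)\otimes|-\>\,,\\
2K_2&=[\delta L_1+(1-\delta)L_0]\otimes|+\>-\tfrac13(2L_1-L_0)\otimes|-\>\,.
\end{align*}
Let $L_\perp=L_1-L_0/2$, so that $L_0^\dag L_\perp=0$ and $L_\perp^\dag L_\perp=\frac32I$. The two components of $2K_1$ are then $\frac{1+\delta}2L_0+(1-\delta)L_\perp$ and $\frac12L_0-\frac13L_\perp$. In $\Tr_{C'}K_1K_1^\dag$ the cross terms cancel, because $(1-\delta^2)/2=1/6$.

Using $L_0L_0^\dag=2\Phi_{P\AI}$ and $L_\perp L_\perp^\dag\le\frac32(I-\Phi_{P\AI})$, we obtain $\Tr_{C'}K_1K_1^\dag\le J\otimes I_{\AO}$, with
\begin{equation}
J=\frac{(1+\delta)^2+1}8\,\Phi+\frac{9(1-\delta)^2+1}{24}\,(I-\Phi)\,.
\end{equation}
This operator has $\Tr J=7/3-2\delta=(2-\delta)^2/2$, and hence $\Tr_{\AI}J=\frac14(2-\delta)^2I_P$. The mirror statement holds for $K_2$. Lemma~\ref{split} now gives $S_+\le(2-\delta)^2(S_{\rm fwd}+S_{\rm bwd})/2$. Together with Eq.~(\ref{low}) and $r_{\rm cl}\le r$, this determines both robustness values.

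\emph{Number of events.} Expanding $\Omega_+$ gives
\begin{align}
\Omega_+={}&u^2\big[I+\tfrac12(D_0+D_1+D)\big]\otimes|+\>\<+|\nonumber\\
&+\big[I+\tfrac12(D_0+D_1-D)\big]\otimes|-\>\<-|\nonumber\\
&+\tfrac u2(D_0-D_1)\otimes\sigma_z+\tfrac u2\,Q\otimes\sigma_y\,.
\end{align}
The first two lines need 3 bases with 16 events each. The $\sigma_z$ term needs 3 bases with 8 events each, since only events with different signs on $\AI$ and $\AO$ contribute. The $\sigma_y$ term consists of 6 Pauli strings, with 8 events each. The totals are 12 bases and 120 events, proving (ii).

\subsection{The ten-event witness}

On $\AI\AO C'$, let $|\gamma\>=(|010\>+|101\>)/\sqrt2$ and
\begin{equation}
\Omega_0=|0,0,+\>\<0,0,+|+|\gamma\>\<\gamma|\,.
\end{equation}
We have $\<0|_P\Tr_F[S_+]|0\>_P=\Omega_0$. The expectation of $|0\>\<0|_P\otimes\Omega_0$ on $S_+$ is therefore 2.

Let $S_f$ be as above, and let $p_0,p_1$ be the diagonal entries of $\<0|_PJ_f|0\>_P$. By the Cauchy--Schwarz inequality, the expectation on $S_f$ is at most
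\begin{equation}
p_0+\tfrac12(\sqrt{p_0}+\sqrt{p_1})^2\le(1+1/\sqrt2)(p_0+p_1)\,.
\end{equation}
The same bound holds for $S_b$, by symmetry. For a setup in $\set S_{\rm cl}$, the weights $p_0+p_1$ of the two terms add up to 1. The expectation is thus at most $1+1/\sqrt2$, and Eq.~(\ref{ratio}) gives robustness at least $3-2\sqrt2$.

To measure the coherence of $|\gamma\>$ we use equatorial states, as is common for GHZ witnesses \cite{GT}. Let $|e_\theta\>=(|0\>+e^{i\theta}|1\>)/\sqrt2$ and $\theta_k=2\pi k/7$, and set
\begin{equation}
|\chi_k\>=|e_{\theta_k}\>|e_{-2\theta_k}\>|e_{4\theta_k}\>\,.
\end{equation}
The residues of $x-2y+4z$ modulo 7 are distinct for the eight bit strings $xyz$, except that those of $010$ and $101$ coincide. Hence
\begin{equation}
\tfrac87\sum_{k=0}^6|\chi_k\>\<\chi_k|=I+|010\>\<101|+|101\>\<010|\,,
\end{equation}
and therefore
\begin{align}
\Omega_0={}&|0,0,+\>\<0,0,+|+\tfrac12|010\>\<010|+\tfrac12|101\>\<101|\nonumber\\
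&+\tfrac47\sum_{k=0}^6|\chi_k\>\<\chi_k|-\tfrac12I\,.
\end{align}
This expression contains ten product events. The identity term has expectation $-1$ on every setup with the input fixed to $|0\>$. This proves (iii). \qed

\section{Proof of Theorem \ref{t4}}\label{app4}

Let $s\in\{f,b\}^N$ be a list of directions. An \emph{$s$-probe} is an operator $\rho\otimes\Xi_1\otimes\dots\otimes\Xi_N$, where $\rho$ is a state of $\BI$ and $\Xi_n$ is the Choi operator of an arbitrary channel in slot $n$ with direction $s_n$. The set of probes is closed under transposition, so we may omit the transpose in the link product.

A positive operator is a setup with directions $s$ if it has expectation 1 on all $s$-probes. This condition imposes no causal order among the slots. The set $\set S_{\rm definite}$ is the convex hull of these setups over all $s$. The set $\set S_{\rm cl}$ consists of the sums $\sum_sS_s$, where $S_s\ge0$ has expectation $\Tr[E_s\rho]$ on all $s$-probes and $\{E_s\}$ is a POVM on $\BI$. The quantities $r$ and $r_{\rm cl}$ are defined by Eq.~(\ref{rob}).

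The operator $G_0$ in Eq.~(\ref{G}) is a single-slot forward probe, with the completely depolarizing channel in the slot. For $G_1$, write $\Phi=\sum_jx_j\,\rho_j\otimes\tau_j$, where $\rho_j,\tau_j$ are states and the real coefficients $x_j$ sum to 1. Each $I_{\AI}\otimes\tau_j$ is the Choi operator of a forward channel. So $G_1$ is an affine combination of forward probes.

It follows that $\bigotimes_n\Gamma_{s_n}$ is an affine combination of $s$-probes. Its expectation on any setup $S'$ with directions $s$ is 1. Inequalities between positive operators are preserved by tensor products, so Eq.~(\ref{op1}) gives
\begin{equation}
\Tr[\Pi^{\otimes N}S']\le\big[(d+1)^2/2\big]^N\qquad\forall S'\in\set S_{\rm definite}\,.
\end{equation}

Similarly, $\bigotimes_n\Gamma'_{s_n}$ is an affine combination of $s$-probes. The same combination of their input states equals $I/(2d)^N$, for every $s$. The expectation of $\bigotimes_n\Gamma'_{s_n}$ on $S_s$ is thus $\Tr[E_s]/(2d)^N$, and these numbers sum to 1. Equation~(\ref{op2}) gives
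\begin{equation}
\Tr[\Pi^{\otimes N}S']\le(d^2+1)^N\qquad\forall S'\in\set S_{\rm cl}\,.
\end{equation}
Since $\Tr[\Pi^{\otimes N}S_{\rm QTF}^{\otimes N}]=(2d^2)^N$, the values in the theorem are lower bounds.

They are also upper bounds. Indeed, $S_{\rm QTF}\le\mu S'$ implies $S_{\rm QTF}^{\otimes N}\le\mu^NS'^{\otimes N}$, and the tensor power of a definite or classically controlled setup is a setup of the same kind. Taking the optimal $\mu$ from Theorems~\ref{t1} and~\ref{t2} completes the proof. \qed

\end{document}
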